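\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\Vg}{\mathcal V}
\newcommand{\Wg}{\mathcal W}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{On the Schatten class of the resolvent of accretive Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the Schatten class of the resolvent of a magnetic Schr\"odinger operator with an accretive potential $V$ and Dirichlet conditions. The open set is arbitrary and $V$ is only locally integrable. The singular values of the operator are comparable to the eigenvalues of $-\Delta_A+|V-i\Div\Gamma|+|\Gamma|^2$ for a suitable real vector field $\Gamma$. The comparison theorem of Almog and Helffer corresponds to $\Gamma=0$, a choice which we justify for a much wider class of potentials and which fails in general. Among the examples, we show that a half-plane operator from superconductivity has infinitely many eigenvalues for all nonzero values of its parameter.
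\end{abstract}

\section{Introduction}

A non-selfadjoint operator with compact resolvent may have no eigenvalue at all. The classical theorems which produce eigenvalues, or a complete system of generalized eigenfunctions, require the Schatten class of the resolvent. A test case from superconductivity is the Dirichlet realization of
\begin{equation}\label{half}
\A_z=-\partial_x^2-\Big(\partial_y-i\frac{x^2}2\Big)^2+zy\quad\text{in }\R^2_+=\{y>0\},
\end{equation}
with $z=ic$. Almog, Helffer and Pan \cite{AHP} found eigenvalues for small and for large $c$. Their existence for general $c$ is stated as an open question in \cite{AH}.

With this motivation, Almog and Helffer \cite{AH} studied the operator $\PP=-\sum_ke^{2i\alpha_k}(\partial_k-iA_k)^2+V$, with $|\alpha_k|<\pi/4$, in a smooth domain $\Omega$. They assume that $A\in C^2$ and
\begin{equation}\label{AHclass}
V=V_1+V_2,\quad V_1\in C^1,\quad \inf\Re V_1>-\infty,\quad |V_2|\le\epsilon m+C_\epsilon\ \ \forall\epsilon>0,
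\end{equation}
where $m=(1+|V_1|^2+|B|^2)^{1/2}$ and $B=\operatorname{curl}A$. They assume further that $|\nabla V_1|+|\nabla B|\le Cm$ and that $m\to\infty$. Their main theorem is the implication, for the Schatten classes $C^p$,
\begin{equation}\label{AHthm}
(-\Delta_A+|V|+1)^{-1}\in C^p\ \Longrightarrow\ (\PP-\lambda)^{-1}\in C^p .
\end{equation}
They prove the converse in the whole space, in a half-space, and when the $\alpha_k$ are equal. They also show that
\begin{equation}\label{AHint}
\int_{\Omega\times\R^d}(|\xi|^2+m)^{-p}\,dx\,d\xi<\infty
\end{equation}
is a sufficient condition, and suggest that it is optimal.

Weaker conditions on the derivatives appear in \cite{KRRS,HN}, where domains and compactness are studied. For $-\Delta+V$ with $\Re V\ge0$, Semor\'adov\'a and Siegl \cite{SS} obtain \eqref{AHthm} and its converse if $|\nabla V|\le\epsilon|V|^{3/2}+C$ with $\epsilon<2-\sqrt2$. Gerhat and Siegl \cite{GS} recently proved \eqref{AHthm} for $A=0$ and accretive $V\in L^1_{loc}$, provided the sign of $\Im V$ is well approximated by a multiplier with controlled gradient. (They also allow weights and degenerate coefficients, which we do not.) Some hypothesis is needed: Tumanov \cite{T1} constructed on the half-line an accretive potential with $|V|\to\infty$ and non-compact resolvent.

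Our aim is a comparison theorem valid for all accretive potentials. Let $\Omega\subset\R^d$ be any non-empty open set, and let
\begin{equation}\label{hyp}
A\in L^2_{loc}(\Omega,\R^d),\qquad V\in L^1_{loc}(\Omega,\C),\qquad \Re V\ge1 .
\end{equation}
The value $1$ is a normalization, obtained by adding a constant to $V$. Let $G(x)$ be a measurable complex matrix such that, for some $K\in(0,1]$,
\[
|G(x)\xi|\le|\xi|,\qquad \Re\big(G(x)\xi\cdot\bar\xi\big)\ge K|\xi|^2\qquad\forall\xi\in\C^d .
\]
We consider the Dirichlet realization, defined in Section \ref{s2}, of
\[
\PP=-\nabla_A\cdot G\nabla_A+V,\qquad \nabla_A=\nabla-iA .
\]
In \cite{AH}, $G=\operatorname{diag}(e^{2i\alpha_k})$. For $\Gamma\in C^\infty(\Omega,\R^d)$ let
\[
H_\Gamma=-\Delta_A+|V-i\Div\Gamma|+|\Gamma|^2
\]
be the selfadjoint operator obtained by closing its quadratic form $h_\Gamma$ on $C_0^\infty(\Omega)$. Thus $H_0=-\Delta_A+|V|$. We compare the min-max values
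\[
\mu_n=\inf_{\substack{E\subset D(\PP)\\ \dim E=n}}\ \sup_{0\neq u\in E}\frac{\|\PP u\|}{\|u\|},\qquad
\nu_n(\Gamma)=\inf_{\substack{E\subset C_0^\infty(\Omega)\\ \dim E=n}}\ \sup_{0\ne v\in E}\frac{h_\Gamma[v]}{\|v\|^2}.
\]
Recall that $\PP^{-1}$ is compact if and only if $\mu_n\to\infty$, and that its singular values are then the numbers $1/\mu_n$. For $p>0$, $\PP^{-1}\in C^p$ means $\sum\mu_n^{-p}<\infty$.

The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(i)] For every $\Gamma$ and every $n$, $\ \mu_n\le 500K^{-1}\nu_n(\Gamma)$.
\item[(ii)] There exists $\Gamma_*\in C^\infty(\R^d,\R^d)$, independent of $G$, such that for every $n$, $\ \nu_n(\Gamma_*)\le C_dK^{-1}\mu_n$. The constant $C_d$ depends only on $d$.
\end{enumerate}
Consequently, for every $p>0$,
\[
\PP^{-1}\in C^p\iff H_{\Gamma_*}^{-1}\in C^p\iff H_\Gamma^{-1}\in C^p\text{ for all }\Gamma,
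\]
and the same equivalences hold for compactness.
\end{theorem}

In particular the converse of \eqref{AHthm} always holds under \eqref{hyp}, and the Schatten class does not depend on $G$. The field $\Gamma$ accounts for cancellations in $\Im V$. It can be dropped as soon as these are absent from a fixed portion of every small cube. All cubes below are open and parallel to the axes.

\begin{theorem}\label{zero}
Assume \eqref{hyp}. Suppose that for some $\kappa\in(0,1)$ and $M\ge1$, every cube of side $r\le1$ contains a cube $Q'$ of side $\kappa r$ with the following property. There is a real $\phi\in W^{1,1}_{loc}(Q'\cap\Omega)$ such that $|\phi|\le M$, $|\nabla\phi|^2\le M|V|$, and
\begin{equation}\label{sign}
\int(|\Im V|-\phi\Im V)|w|^2\le M\int\big(|\nabla_Aw|^2+\Re V|w|^2\big)
\end{equation}
for all $w\in C_0^\infty(Q'\cap\Omega)$. Then $C^{-1}\nu_n(0)\le\mu_n\le C\nu_n(0)$ for all $n$, with $C=C(d,K,\kappa,M)$.
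\end{theorem}

A multiplier as in \cite{GS} provides such a $\phi$ on all of $\Omega$. But it is enough that $\Im V$ keep one sign on $Q'\cap\Omega$, for then we take $\phi=\pm1$. This is the case if $\Im V=gq$, with $g\ge0$ and $q$ a real polynomial. Indeed $\sup_Q|\nabla q|\le Cr^{-1}\sup_Q|q|$ on a cube $Q$ of side $r$, so $Q'$ can be placed next to a maximum point of $|q|$. Here $g$, $A$, $\Re V$ and $\Omega$ are subject to \eqref{hyp} only.

We turn to the counterpart of \eqref{AHint}. Call a cube $Q$ of side $r(Q)$ \emph{low} if
\[
h_\Gamma[v]<20\,d\,r(Q)^{-2}\|v\|^2\quad\text{for some $\Gamma$ and some }v\in C_0^\infty(Q\cap\Omega).
\]
With $\inf\emptyset=+\infty$, set
\[
m_*(x)=\inf\{r(Q)^{-2}\,:\,x\in Q,\ Q\text{ low}\},\qquad \Phi(\lambda)=\lambda^{d/2}\,|\{m_*<\lambda\}| .
\]

\begin{theorem}\label{phase}
Assume \eqref{hyp}. There is $C=C(d)$ such that, for all $\lambda>0$,
\begin{equation}\label{count}
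\Phi(K\lambda/C)\le\#\{n:\mu_n<\lambda\}\le\Phi(C\lambda/K).
\end{equation}
The operator $\PP^{-1}$ is compact if and only if $m_*\to\infty$ at infinity, and
\[
\PP^{-1}\in C^p\iff\int_{\R^d\times\R^d}(|\xi|^2+m_*)^{-p}\,dx\,d\xi<\infty .
\]
\end{theorem}

Because of $V_2$, a potential satisfying \eqref{AHclass} need not be accretive. The next statement covers this class in full and finds the limit of the gradient condition.

\begin{theorem}\label{grad}
Let $\Omega$ be open and $A\in C^2(\Omega,\R^d)$. In place of \eqref{hyp}, assume \eqref{AHclass} and, with an arbitrary constant $C_0$,
\begin{equation}\label{32}
|\nabla V_1|+|\nabla B|\le C_0\,m^{3/2}.
\end{equation}
Then for large $t$ the min-max values of $\PP+t$ and of $-\Delta_A+|V|+1$ are comparable, so that \eqref{AHthm} is an equivalence. If $\Omega$ satisfies the uniform interior cone condition, both sides of \eqref{AHthm} are equivalent to \eqref{AHint}.
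\end{theorem}

We shall see that \eqref{AHthm} fails if $3/2$ is replaced by any larger exponent, and that \eqref{AHint} is not necessary in thin domains. Finally, we answer the question about \eqref{half}.

\begin{theorem}\label{hp}
Let $z\in\C\setminus(-\infty,0]$. The number $n(\lambda)$ of eigenvalues of $\A_z$ of modulus at most $\lambda$, counted with algebraic multiplicity, satisfies $C_z^{-1}\lambda^3\le n(\lambda)\le C_z\lambda^3$ for large $\lambda$.
\end{theorem}

We do not decide whether the generalized eigenfunctions of $\A_{ic}$ are complete.

Section \ref{s2} constructs $\PP$. Theorems \ref{main}--\ref{grad} are proved in Section \ref{s3}. Section \ref{s4} contains an explicit criterion in dimension one, the counterexamples, and the proof of Theorem \ref{hp}.

\section{The Dirichlet realization}\label{s2}

\subsection{Preliminaries}

Let $X=H^1_{0,A}(\Omega)$ be the closure of $C_0^\infty(\Omega)$ for the norm $(\|\nabla_Au\|^2+\|u\|^2)^{1/2}$. Let $X^*\supset L^2(\Omega)$ be its antidual, and $J=-\Delta_A+1:X\to X^*$ the Riesz isomorphism. Every $u\in X$ lies in $W^{1,1}_{loc}(\Omega)$ and satisfies $|\nabla|u||\le|\nabla_Au|$.

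Let $X_c$ consist of the bounded functions $w$ with compact support in $\Omega$ and $\nabla_Aw\in L^2$. Such a $w$ is in $H^1$. Its mollifications converge to it in $H^1$, boundedly and almost everywhere, hence in the norm of $X$. Thus $X_c\subset X$.

Let $H=-\Delta_A+U$ with Dirichlet conditions on an open set $\omega\subset\Omega$, where either $0\le U\in L^1_{loc}$, or $U$ is bounded and $\Re U\ge0$. The diamagnetic inequality (see \cite{HS,Si}) and Trotter's formula give
\begin{equation}\label{dia}
|e^{-tH}f|\le e^{t\Delta}|f|,\qquad\text{hence}\quad\|e^{-tH}\|_{L^2\to L^\infty}\le(8\pi t)^{-d/4},
\end{equation}
where $\Delta$ is the Laplacian of $\R^d$. The following consequence is known (cf.\ \cite{FLM}).

\begin{lemma}\label{loc}
Let $\omega$ be bounded and $0\le U\in L^1_{loc}(\omega)$. Let $N_H(\lambda)$ be the number of eigenvalues of $H$ below $\lambda$, and $\nu$ the lowest one. Then
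\[
N_H(\lambda)\le C_d|\omega|\lambda^{d/2},\qquad\text{and}\qquad N_H(\lambda)\ge c_d(\lambda/\nu)^{d/2}\ \text{ if }\lambda\ge8\nu .
\]
\end{lemma}

\begin{proof}
By \eqref{dia} with $t=1/\lambda$, we have $\|f\|_\infty^2\le C\lambda^{d/2}\|f\|^2$ in the spectral subspace of $[0,\lambda]$. A finite orthonormal family in this subspace therefore satisfies $\sum|\psi_j|^2\le C\lambda^{d/2}$. Integrating, we obtain the discreteness of the spectrum and the first bound.

Let now $\psi_j$ be the normalized eigenfunctions, so that $\|\psi_1\|_\infty^2\le C\nu^{d/2}$. If $|\xi|^2\le\lambda/8$, the energy of $e^{i\xi\cdot x}\psi_1$ is at most $2\nu+2|\xi|^2\le\lambda/2$. Hence $\sum_{j\le N_H(\lambda)}|\langle e^{i\xi\cdot x}\psi_1,\psi_j\rangle|^2\ge1/2$. Integration in $\xi$ and Plancherel's formula give
\[
c\lambda^{d/2}\le\sum_{j\le N_H(\lambda)}\|\psi_1\psi_j\|^2\le C\nu^{d/2}N_H(\lambda).\qedhere
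\]
\end{proof}

\subsection{A truncation lemma}

The following truncation is in the spirit of Brezis and Browder \cite{BB}. Fix $L=4/K$ and a smooth $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$, $\theta=0$ on $[3,\infty)$ and $|\theta'|\le1$. For $u\in X$ and $v\in C_0^\infty(\Omega)$ set
\[
\eta=\eta(u,v)=\theta\Big(\frac{|u|}{L|v|}\Big),\qquad Z=\{L|v|<|u|<3L|v|\},
\]
with $\eta=0$ where $v=0$.

\begin{lemma}\label{trunc}
We have $\eta u,\eta v\in X_c$, $|\eta u|\le3L|v|$, and
\begin{align}
|\nabla_A(\eta v)-\eta\nabla_Av|&\le1_Z\big(L^{-1}|\nabla_Au|+3|\nabla_Av|\big),\label{t1}\\
|\nabla_A(\eta u)-\eta\nabla_Au|&\le1_Z\big(3|\nabla_Au|+9L|\nabla_Av|\big).\label{t2}
\end{align}
If $v_k\in C_0^\infty(\Omega)$ converges to $u$ in $X$ and almost everywhere, then so does $\eta(u,v_k)u$.
\end{lemma}

\begin{proof}
As functions of $(u,v)\in\C^2$, $\eta u$ and $\eta v$ are homogeneous of degree one and smooth off the origin, hence Lipschitz. On $\{u=v=0\}$ all gradients involved vanish almost everywhere. Elsewhere the chain rule applies, and the two differences equal $v\nabla\eta$ and $u\nabla\eta$. Here $\nabla\eta=0$ off $Z$, while on $Z$
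\[
|v||\nabla\eta|\le L^{-1}|\nabla|u||+3|\nabla|v|| .
\]
This proves \eqref{t1} and \eqref{t2}.

For the last claim, $1_{Z_k}\to0$ almost everywhere, $\eta(u,v_k)\to1$ almost everywhere on $\{u\ne0\}$, and $\nabla_Au=0$ almost everywhere on $\{u=0\}$. We conclude by \eqref{t2} and dominated convergence, since $\nabla_Av_k\to\nabla_Au$ in $L^2$.
\end{proof}

\subsection{Definition of $\PP$}

We adapt the construction of Brezis and Kato \cite{BK}. Let
\[
D_0=\{u\in X\,:\,Vu\in L^1_{loc}(\Omega)\cap X^*\}.
\]

\begin{lemma}\label{real}
The operator $V:D_0\subset X\to X^*$ has a closure $\mathbf V:\Wg\to X^*$, and $J^{-1}\mathbf V$ is m-accretive in $X$. For $u\in\Wg$,
\begin{equation}\label{pair}
\int\Re V|u|^2\le\Re\langle\mathbf Vu,u\rangle,\qquad \langle\mathbf Vu,w\rangle=\int Vu\bar w,
\end{equation}
whenever $w=\eta(u,v)v$ or $w=vu/(|u|^2+\delta)$, with $v\in C_0^\infty(\Omega)$ and $\delta>0$.
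\end{lemma}

\begin{proof}
For $u\in D_0$, mollification gives the identity in \eqref{pair} for all $w\in X_c$. Taking $w=\eta(u,v_k)u$ as in Lemma \ref{trunc} and using Fatou's lemma, we obtain the inequality. So $J^{-1}V$ is accretive on $D_0$.

Let $f\in L^2\cap L^\infty$, $\epsilon>0$ and $V^{(k)}=V1_{\{|V|\le k\}}$. The solutions of $(J+\epsilon V^{(k)})u_k=f$ satisfy $\|u_k\|_X\le\|f\|$ and, by \eqref{dia}, $\|u_k\|_\infty\le\|f\|_\infty$. A subsequence converges, weakly in $X$ and weakly-$*$ in $L^\infty$, to some $u^\epsilon$ with the same bounds. Since $V^{(k)}\to V$ in $L^1_{loc}$, we have $(J+\epsilon V)u^\epsilon=f$ and $u^\epsilon\in D_0$. As $\epsilon\to0$, $u^\epsilon\to J^{-1}f$ weakly in $X$, so $D_0$ is dense. The case $\epsilon=1$ shows that $1+J^{-1}V$ has dense range. A densely defined accretive operator with this property is closable, and its closure is m-accretive.

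For $u\in\Wg$ take $u_k\in D_0$ with $u_k\to u$ in $X$ and almost everywhere, and $Vu_k\to\mathbf Vu$ in $X^*$. The inequality persists by Fatou's lemma. The functions $w_k$ built from $u_k$ are bounded in $X$ and converge almost everywhere to $w$, hence weakly in $X$. The products $u_k\bar w_k$ are uniformly bounded and supported in $\operatorname{supp}v$. So the identity passes to the limit as well.
\end{proof}

Let $\PP_0=-\nabla_A\cdot G\nabla_A:X\to X^*$. We define
\[
D(\PP)=\{u\in\Wg\,:\,\PP_0u+\mathbf Vu\in L^2(\Omega)\},\qquad\PP u=\PP_0u+\mathbf Vu .
\]
By \eqref{pair},
\begin{equation}\label{accr}
K\|\nabla_Au\|^2+\int\Re V|u|^2\le\Re\langle\PP u,u\rangle .
\end{equation}
For $t>0$, $J^{-1}(\PP_0+t)$ is bounded and coercive in $X$, so its sum with $J^{-1}\mathbf V$ is bijective. Hence $\PP+t$ maps onto $L^2(\Omega)$. With \eqref{accr}, this shows that $\PP-1$ is m-accretive, and $\PP$ is invertible.

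If $V\in L^2_{loc}$, then $\Wg=D_0$, and $D(\PP)$ is simply the set of $u\in X$ for which the distribution $\PP u$ is in $L^2$. Under \eqref{hyp}, the realizations defined by forms in \cite{AH,GS} are restrictions of $\PP$, and by maximality they coincide with it.

\section{The Schatten class}\label{s3}

We first prove two estimates linking $\PP$ with the forms $h_\Gamma$, and then localize. Throughout, $W=\Im V$.

\subsection{Comparison with the operators $H_\Gamma$}

\begin{proposition}\label{upper}
Let $v\in C_0^\infty(\Omega)$, $t>0$ and $u=t(\PP+t)^{-1}v$. Then, for every $\Gamma$,
\[
t\|u-v\|^2\le125K^{-1}h_\Gamma[v].
\]
\end{proposition}

\begin{proof}
Let $\eta=\eta(u,v)$, $a=\|\nabla_Au\|$ and $b=h_\Gamma[v]^{1/2}$. We pair the equation $\PP u+t(u-v)=0$ with $u-\eta v$. By \eqref{pair} and \eqref{accr},
\begin{equation}\label{test}
Ka^2+t\Re\langle u-v,u-\eta v\rangle\le a\|\nabla_A(\eta v)\|+\Big|\int Vg\Big|,\qquad g=\eta u\bar v .
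\end{equation}
Where $\eta\ne1$ we have $|u|\ge4|v|$, hence $|v|\le|u-v|/3$. Therefore, everywhere,
\[
\Re\big[(u-v)\overline{(u-\eta v)}\big]\ge|u-v|^2-(1-\eta)|u-v||v|\ge\tfrac23|u-v|^2 .
\]
By \eqref{t1}, $\|\nabla_A(\eta v)\|\le Ka/4+4b$. Next, $|g|\le3L|v|^2$, and by \eqref{t2}
\[
|\nabla g|=\big|\bar v\,\nabla_A(\eta u)+\eta u\,\overline{\nabla_Av}\big|\le|v|\big(4|\nabla_Au|+12L|\nabla_Av|\big).
\]
It follows that
\[
\Big|\int Vg\Big|\le\int|V-i\Div\Gamma||g|+\int|\Gamma||\nabla g|\le4ab+15Lb^2 .
\]
Substituting in \eqref{test},
\[
\frac23\,t\|u-v\|^2\le-\frac{3K}4a^2+8ab+\frac{60}Kb^2\le\Big(\frac{64}3+60\Big)\frac{b^2}K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\lambda>\nu_n(\Gamma)$, and let $E\subset C_0^\infty(\Omega)$ be an $n$-dimensional space on which $h_\Gamma[v]\le\lambda\|v\|^2$. Take $t=500\lambda/K$. For $v\in E$ and $u=t(\PP+t)^{-1}v$ we get $\|u-v\|\le\|v\|/2\le\|u\|$. Hence $\|\PP u\|=t\|u-v\|\le t\|u\|$ on an $n$-dimensional subspace of $D(\PP)$.
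\end{proof}

In the other direction we build $\Gamma$ from the current of $u$, by a substitution of Riccati type. Writing an oscillating potential as a divergence is also the basis of the form-boundedness criteria of Maz'ya and Verbitsky \cite{MV}.

\begin{proposition}\label{current}
For every $u\in D(\PP)$ there are $v_k\in C_0^\infty(\Omega)$ and $\Gamma_k\in C_0^\infty(\Omega,\R^d)$ such that $v_k\to u$ in $X$ and
\[
\limsup_{k\to\infty}h_{\Gamma_k}[v_k]\le6K^{-1}\|\PP u\|\|u\| .
\]
\end{proposition}

\begin{proof}
Let $f=\PP u$, $\delta>0$, and
\[
\rho=|u|^2+\delta,\qquad\Gamma=\rho^{-1}\Im(\bar u\,G\nabla_Au)\in L^2(\Omega,\R^d).
\]
Pair $\PP u=f$ with $\varphi u/\rho$, where $\varphi\in C_0^\infty(\Omega,\R)$, use \eqref{pair}, and take imaginary parts. This shows that $\Div\Gamma\in L^1_{loc}$ and
\[
\rho\Div\Gamma=W|u|^2+\Im\big(G\nabla_Au\cdot\overline{\nabla_Au}\big)-\Gamma\cdot\nabla\rho-\Im(f\bar u).
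\]
Since $\rho|\Gamma|^2\le|\nabla_Au|^2$ and $|\Gamma\cdot\nabla\rho|\le2|\nabla_Au|^2$, we obtain
\[
\rho\big(|W-\Div\Gamma|+|\Gamma|^2\big)\le4|\nabla_Au|^2+|f||u|+\delta|W| .
\]
Hence, for $v\in X_c$ with $|v|\le|u|$, the integral defining $h_\Gamma[v]$ is at most
\[
\|\nabla_Av\|^2+4\|\nabla_Au\|^2+\int\Re V|u|^2+\|f\|\|u\|+\delta\int_{\operatorname{supp}v}|W| .
\]
Choose $v$ close to $u$ in $X$ by Lemma \ref{trunc}, and then $\delta$ small. By \eqref{accr}, this bound is at most $6K^{-1}\|f\|\|u\|$ plus an arbitrarily small error.

Now cut off $\Gamma$ outside a neighbourhood of $\operatorname{supp}v$ and mollify it. On $\operatorname{supp}v$ the fields converge in $L^2$ and their divergences in $L^1$. As $v$ is bounded, $h_\Gamma[v]$ changes arbitrarily little. Finally, mollify $v$.
\end{proof}

\subsection{Proof of Theorems \ref{main}(ii) and \ref{phase}}

We count cubes, as is customary for selfadjoint operators (cf.\ \cite{Fe,Sh}). Let $N(\lambda)=\#\{n:\mu_n<\lambda\}$ and $N_\Gamma(\lambda)=\#\{n:\nu_n(\Gamma)<\lambda\}$. These numbers may be infinite. In this subsection $c$ and $C$ depend only on $d$.

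\medskip\noindent{\bf Step 1}: $N(\lambda)\le C\Phi(3\lambda/K)$.

Let $r^2=K/(2\lambda)$. For $j\in\frac r2\mathbb Z^d$ let $Q_j$ be the cube of centre $j$ and side $r$, and set $\chi_j(x)=1_{Q_j}(x)\prod_l\cos(\pi(x_l-j_l)/r)$. Then $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2=d\pi^2r^{-2}$, whence the IMS formula
\begin{equation}\label{ims}
\sum_j\|\nabla_A(\chi_ju)\|^2=\|\nabla_Au\|^2+d\pi^2r^{-2}\|u\|^2,\qquad u\in X .
\end{equation}
For $v\in C_0^\infty(\Omega)$, $\chi_jv$ is a limit for $h_\Gamma$ of functions in $C_0^\infty(Q_j\cap\Omega)$: replace $\chi_j$ by $(\chi_j-\epsilon)_+$ and mollify. Likewise $\chi_jX\subset H^1_{0,A}(Q_j\cap\Omega)$.

Let $I$ be the set of $j$ for which $Q_j$ is low. Each point lies in at most $2^d$ cubes, so
\[
\#I\le2^dr^{-d}|\{m_*\le r^{-2}\}|\le2^d\Phi(3\lambda/K).
\]
We may assume that $I$ is finite. Let $E\subset D(\PP)$ be a finite-dimensional space on which $\|\PP u\|\le\lambda\|u\|$. It suffices to show that $\dim E\le C\#I$.

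Let $u\in E$, and let $v_k,\Gamma_k$ be given by Proposition \ref{current}. By \eqref{ims},
\[
20dr^{-2}\sum_{j\notin I}\|\chi_jv_k\|^2\le\sum_jh_{\Gamma_k}[\chi_jv_k]\le h_{\Gamma_k}[v_k]+10dr^{-2}\|v_k\|^2 .
\]
The upper limit of the right-hand side is at most $13dr^{-2}\|u\|^2$. This gives the first of the inequalities
\begin{equation}\label{mass}
\sum_{j\in I}\|\chi_ju\|^2\ge\frac13\|u\|^2,\qquad\sum_j\|\nabla_A(\chi_ju)\|^2\le11dr^{-2}\|u\|^2 .
\end{equation}
The second follows from \eqref{accr} and \eqref{ims}. By Lemma \ref{loc}, the Dirichlet operator $-\Delta_A$ in $Q_j\cap\Omega$ has at most $C$ eigenvalues below $44dr^{-2}$. If $\dim E>C\#I$, there is $0\ne u\in E$ such that, for every $j\in I$, $\chi_ju$ is orthogonal to the corresponding eigenfunctions. The second inequality in \eqref{mass} then yields $\sum_{j\in I}\|\chi_ju\|^2\le\frac14\|u\|^2$, contradicting the first.

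\medskip\noindent{\bf Step 2}: There is $\Gamma_*$ such that $N_{\Gamma_*}(640d\lambda)\ge c\,\Phi(\lambda)$ for all $\lambda$.

Since $h_\Gamma[v]\ge\|v\|^2$, low cubes have side less than $\sqrt{20d}$. By Vitali's lemma there are disjoint low cubes $R_k$, of sides $r_k$, such that every low cube $Q$ lies in the fivefold dilate of some $R_k$ with $r_k\ge r(Q)/2$. Thus
\begin{equation}\label{vit}
|\{m_*<r^{-2}\}|\le5^d\sum_{r_k>r/2}r_k^d\qquad\forall r>0 .
\end{equation}
Group the $R_k$ according to the unit lattice cell containing their centre. Each group has finite total volume. List its cubes by decreasing size, and keep a finite initial segment carrying at least half of this volume. For a given $r$, either all cubes of the group with $r_k>r/2$ are kept, or all kept cubes have $r_k>r/2$. Hence \eqref{vit} holds for the kept cubes, with the constant $2\cdot5^d$. We discard the others, and the family becomes locally finite.

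Choose $v_k\in C_0^\infty(R_k\cap\Omega)$ and $\Gamma_k$ as in the definition of a low cube. After multiplication by a cutoff equal to $1$ near $\operatorname{supp}v_k$, we have $\Gamma_k\in C_0^\infty(R_k\cap\Omega,\R^d)$. Set
\[
\Gamma_*=\sum_k\Gamma_k\in C^\infty(\R^d,\R^d).
\]
The matrix $G$ plays no role in this construction. The lowest Dirichlet eigenvalue of $H_{\Gamma_*}$ in $R_k\cap\Omega$ is less than $20dr_k^{-2}$. If $r_k>\lambda^{-1/2}/2$, Lemma \ref{loc} provides at least $c\lambda^{d/2}r_k^d$ eigenvalues below $640d\lambda$. The cubes are disjoint, so Dirichlet bracketing and \eqref{vit} prove the claim.

\medskip\noindent{\bf Step 3}: Conclusion.

As $\Phi(s\lambda)\ge s^{d/2}\Phi(\lambda)$ for $s\ge1$, the multiplicative constants can be moved into the argument:
\[
N(\lambda)\le\Phi(C\lambda/K),\qquad\Phi(\lambda)\le N_{\Gamma_*}(C\lambda)\le N(500C\lambda/K).
\]
The last inequality is Theorem \ref{main}(i). This proves \eqref{count}. It also gives $N(\lambda)\le N_{\Gamma_*}(C^2\lambda/K)$ for all $\lambda$, which is Theorem \ref{main}(ii).

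The set $\{m_*<\lambda\}$ is a union of cubes of side greater than $\lambda^{-1/2}$, so it has finite measure exactly when it is bounded. This is the compactness criterion. Finally, $\sum\mu_n^{-p}=p\int_0^\infty\lambda^{-p-1}N(\lambda)\,d\lambda$ is comparable to
\[
\int_{\R^d}\int_{m_*(x)}^\infty\lambda^{d/2-p-1}\,d\lambda\,dx .
\]
If $p>d/2$, the inner integral is a constant multiple of $\int(|\xi|^2+m_*(x))^{-p}d\xi$. If $p\le d/2$, both are infinite wherever $m_*$ is finite.\qed

\subsection{Proof of Theorem \ref{zero}}

By Theorem \ref{main} it is enough to show that $\nu_n(0)\le C\nu_n(\Gamma)$ for all $\Gamma$. Let $w\in C_0^\infty(Q'\cap\Omega)$. Writing $W=(W-\Div\Gamma)+\Div\Gamma$ and integrating by parts, we find
\begin{align*}
\int\phi W|w|^2&\le M\int|W-\Div\Gamma||w|^2+2M\|\Gamma w\|\|\nabla_Aw\|+\|\Gamma w\|\big(Mh_0[w]\big)^{1/2}\\
&\le\tfrac32Mh_\Gamma[w]+\tfrac12h_0[w].
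\end{align*}
Together with \eqref{sign} and $|V|\le\Re V+|W|$, this gives
\begin{equation}\label{onQ}
h_0[w]\le(2+5M)\,h_\Gamma[w].
\end{equation}

Tile $\R^d$ by cubes $Q_j$ of side $r\le1$. Choose $\zeta_j\in C_0^\infty(Q_j',[0,1])$ equal to $1$ on the concentric cube of side $\kappa r/2$, with $|\nabla\zeta_j|\le C/r$, and set $\zeta=\sum\zeta_j$. Poincar\'e's inequality for $|v|$ in each $Q_j$ gives, with $C_1=C_1(d,\kappa)\ge1$,
\[
\|v\|^2\le C_1\big(\|\zeta v\|^2+r^2\|\nabla_Av\|^2\big),\qquad v\in C_0^\infty(\Omega).
\]
Let $\lambda>\nu_n(\Gamma)\ge1$, and let $h_\Gamma[v]\le\lambda\|v\|^2$ on an $n$-dimensional space $E\subset C_0^\infty(\Omega)$. With $r^{-2}=2C_1\lambda$ we have $\|v\|^2\le2C_1\|\zeta v\|^2$ on $E$, so $\dim\zeta E=n$. Applying \eqref{onQ} to each $\zeta_jv$, we obtain
\[
h_0[\zeta v]\le Ch_\Gamma[\zeta v]\le C\big(h_\Gamma[v]+r^{-2}\|v\|^2\big)\le C\lambda\|\zeta v\|^2,\qquad v\in E .
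\]
Hence $\nu_n(0)\le C\lambda$.\qed

\subsection{Proof of Theorem \ref{grad}}

Let $q[u]=\|\nabla_Au\|^2+\int m|u|^2$ and $\Vg=\{u\in X:q[u]<\infty\}$. By Lemma \ref{trunc}, $C_0^\infty(\Omega)$ is dense in $\Vg$. As in \cite{AH}, $\PP$ is here the operator associated with the form
\[
\mathfrak a(u,w)=\int\big(G\nabla_Au\cdot\overline{\nabla_Aw}+Vu\bar w\big)\quad\text{on }\Vg .
\]
The multipliers of the first step are those of \cite{AH}.

\medskip\noindent{\bf Step 1}: Coercivity.

By \eqref{32}, the gradients of $\phi=\Im V_1/m$ and of $B_{kl}/m$ are $O(m^{1/2})$. The commutator of $\partial_k-iA_k$ and $\partial_l-iA_l$ is $\pm iB_{kl}$. Applying it to $u\in C_0^\infty(\Omega)$, pairing with $B_{kl}u/m$ and integrating by parts, we get $\int|B|^2m^{-1}|u|^2\le C\|\nabla_Au\|\,q[u]^{1/2}$. Since $m\le1+|\Re V_1|+\phi\Im V_1+|B|^2/m$, it follows that
\begin{equation}\label{qq}
q[u]\le C_1\Big(\|\nabla_Au\|^2+\int(1+|\Re V_1|+\phi\Im V_1)|u|^2\Big).
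\end{equation}
By the bound on $V_2$, $q$ is therefore equivalent to the form of $-\Delta_A+|V|+1$.

Let $\Psi=1+i\delta\phi$, with $0<\delta\le K/4$. Multiplication by $\Psi$ is an isomorphism of $\Vg$. In $\mathfrak a(u,\Psi u)$, the term containing $\nabla\Psi$ is bounded by $C\delta\|\nabla_Au\|q[u]^{1/2}\le\frac K4\|\nabla_Au\|^2+C_2\delta^2q[u]$. Using \eqref{AHclass} and \eqref{qq}, we obtain
\[
\Re\mathfrak a(u,\Psi u)\ge(\delta/C_1-C_2\delta^2-2\epsilon)\,q[u]-C'_\epsilon\|u\|^2 .
\]
Fix $\delta$ small, then $\epsilon$ small, and add a large constant to $V_2$. We then have
\begin{equation}\label{coer}
\Re\big(\mathfrak a(u,\Psi u)+t\langle u,\Psi u\rangle\big)\ge c\,q[u]+t\|u\|^2\qquad\forall t\ge0 .
\end{equation}
By the Lax--Milgram theorem, $\PP+t$ is invertible for $t\ge0$.

\medskip\noindent{\bf Step 2}: Comparison.

Let $\nu_n$ be the min-max values of $q$. By \eqref{coer}, $cq[u]\le2\|\PP u\|\|u\|$ on $D(\PP)$, so $\nu_n\le C\mu_n$. Conversely, let $v\in\Vg$ and $w=t(\PP+t)^{-1}v-v$. Then
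\[
\mathfrak a(w,\Psi w)+t\langle w,\Psi w\rangle=-\mathfrak a(v,\Psi w).
\]
Hence $cq[w]+t\|w\|^2\le Cq[v]^{1/2}q[w]^{1/2}$, and $t\|w\|^2\le Cq[v]$. As in the proof of Theorem \ref{main}(i), this gives $\mu_n\le C\nu_n$.

\medskip\noindent{\bf Step 3}: Optimality of \eqref{AHint}.

As in \cite{CSS,AH}, the Golden--Thompson inequality and \eqref{dia} give
\[
\sum_ne^{-t\nu_n}\le(2\pi)^{-d}\int_{\Omega\times\R^d}e^{-t(|\xi|^2+m)}\,dx\,d\xi .
\]
Integrating against $t^{p-1}dt$, we see that \eqref{AHint} is sufficient.

Suppose now that every $x\in\Omega$ is the vertex of a cone in $\Omega$ congruent to a fixed finite circular cone. By \eqref{32}, $\nabla m^{-1/2}$ is bounded. Let $s=\epsilon\lambda^{-1/2}$, with $\epsilon$ small and fixed. If $m(x)<\lambda$, then $m\le4\lambda$ on the part of this cone within distance $s$ of $x$, and this part contains a ball of radius $cs$. On the ball, the Poincar\'e gauge gives $|A-\nabla\varphi|\le C\lambda s$ for some real $\varphi$. A bump function multiplied by $e^{i\varphi}$ thus satisfies $q[v]\le C\lambda\|v\|^2$.

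Let $x$ run through a maximal $2s$-separated subset of $\{m<\lambda\}$. The resulting functions have disjoint supports, so
\[
\#\{n:\nu_n\le C\lambda\}\ge c\lambda^{d/2}|\{x\in\Omega:m<\lambda\}| .
\]
Integrating against $\lambda^{-p-1}d\lambda$, we see that \eqref{AHint} is necessary.\qed

\section{Examples}\label{s4}

\subsection{The one-dimensional case}

Let $\Omega=\R$ or $\R_+$, let $A=0$, and let $S$ be a primitive of $V$. For an open interval $I\Subset\Omega$ set
\[
\Theta(I)=\int_I\int_I|S(x)-S(y)|^2\,dx\,dy=2|I|\min_{a\in\C}\int_I|S-a|^2,
\]
and let $\ell(x)=\sup\{|I|:x\in I,\ \Theta(I)\le1\}$.

\begin{proposition}
Assume \eqref{hyp}. Then $\PP^{-1}\in C^p$ if and only if $p>1/2$ and $\int_\Omega\ell^{2p-1}<\infty$. Moreover, $\PP^{-1}$ is compact if and only if, for every $r>0$, $\Theta((x,x+r))\to\infty$ as $|x|\to\infty$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $I=(x_0,x_0+r)$ with $\Theta(I)\le1$, and let $a$ be the minimizing constant. Take $v=\sqrt{2/r}\sin(\pi(x-x_0)/r)$ on $I$, and $\Gamma=\Im(S-a)$. Then $V-i\Gamma'=\Re V$, and
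\[
h_\Gamma[v]=\pi^2r^{-2}-\int_I\Re(S-a)(v^2)'+\int_I\Gamma^2v^2\le(\pi^2+\pi+1)r^{-2}.
\]
After smoothing $v$ and $\Gamma$ we see that $I$ is low. Thus $m_*\le\ell^{-2}$.

Conversely, let $I$ be low, of length $r$, with $\|v\|=1$ and $h_\Gamma[v]<20r^{-2}$. We have $|v(x_1)|\ge r^{-1/2}$ at some point $x_1$. Since $\|v'\|^2<20r^{-2}$, we get $|v|\ge r^{-1/2}/2$ on the closure of $I'=(x_1,x_1+r/640)$. Hence $I'\Subset I\cap\Omega$ and $\int_{I'}(|V-i\Gamma'|+\Gamma^2)\le80/r$. On $I'$, therefore, $S-i\Gamma$ differs from a constant $a$ by at most $80/r$. It follows that $\int_{I'}|S-a|^2\le320/r$ and $\Theta(I')\le1$. Applying this to the intervals in \eqref{vit}, we obtain
\[
|\{\ell>r\}|\le|\{m_*<r^{-2}\}|\le3200\,|\{\ell>r/1280\}| .
\]
Theorem \ref{phase} now gives the first claim, and shows that compactness is equivalent to $\ell\to0$ at infinity. This is the stated condition, because $\Theta(I')\le|I'||I|^{-1}\Theta(I)$ for $I'\subset I$.
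\end{proof}

Tumanov \cite{T2} proved the necessity of this compactness condition, even for distributional potentials, and its sufficiency for a class of strictly sectorial operators. We see that it is sufficient for every accretive $V\in L^1_{loc}$. If $\int\ell<\infty$, then $\PP^{-1}$ is accretive and of trace class, so its generalized eigenfunctions are complete \cite[Theorem X.3.1]{GGK}.

\subsection{Two counterexamples}

\subsubsection{An oscillating potential}

Let $\PP=-\Delta+V$ in $\R^d$, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix $0\le\gamma<\alpha$ and $\beta=1+\alpha-\gamma/2$. Let $V$ and $\Gamma$ be smooth, with $\Re V\ge1$, and such that for $s=|x|\ge2$
\[
V=s^\gamma+is^\alpha\sin s^\beta,\qquad\Gamma=-\beta^{-1}s^{\gamma/2}\cos(s^\beta)\,\frac xs .
\]
Set $q_\gamma[v]=\|\nabla v\|^2+\int\langle x\rangle^\gamma|v|^2$. Since $\Div\Gamma=W+O(s^{\gamma/2-1})$, we have $h_\Gamma\le Cq_\gamma$. Also $h_{\Gamma_*}\ge cq_\gamma$, because of $\Re V$. By Theorem \ref{main}, the $\mu_n$ are comparable to the min-max values of $q_\gamma$.

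On the other hand, $2|V|\ge s^\alpha-s^\alpha\cos2s^\beta$. The last term is the divergence of a field of size $O(s^{\gamma/2})$, up to $O(s^{\gamma/2-1})$. Its quadratic form is therefore bounded by $Cq_\gamma\le C'h_0$, and $h_0$ is equivalent to $q_\alpha$. Applying Theorem \ref{grad} to $\langle x\rangle^\alpha$ and $\langle x\rangle^\gamma$, we conclude that
\[
(-\Delta+|V|)^{-1}\in C^p\iff p>\frac d2+\frac d\alpha,\qquad\PP^{-1}\in C^p\iff p>\frac d2+\frac d\gamma .
\]
For $\gamma=0$, $\PP^{-1}$ is not even compact. For $\gamma>0$ we have $|V|\to\infty$ and $|\nabla V|\le C|V|^{2\alpha/\gamma-1/2}$. This exponent takes every value greater than $3/2$, so \eqref{32} is sharp.

\subsubsection{A thin domain}

Let $\Omega=\{|x_2|<\langle x_1\rangle^{-1/2}\}\subset\R^2$, $A=0$ and $V=1+i\log\langle x_1\rangle$. All the assumptions of \cite{AH} hold, and the integral \eqref{AHint} diverges for every $p$. Yet Poincar\'e's inequality in $x_2$ gives $h_0\ge cq_1$ on $C_0^\infty(\Omega)$, so that $\PP^{-1}\in C^p$ at least for $p>3$.

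\subsection{The half-plane problem}

We prove Theorem \ref{hp}. Completeness is obtained in \cite{AH} for $|\arg z|<\pi/3$, which excludes $z=ic$. We use instead Lidskii's theorem: the trace of a trace class operator is the sum of its eigenvalues. This way of producing eigenvalues was used by Pham The Lai and Robert \cite{PR}.

Let $A=(0,x^2/2)$. For $\Re s>0$ and $\Re w>0$, let $T(s,w)$ be the m-sectorial Dirichlet operator in $\R^2_+$ with form $s\|\nabla_Au\|^2+w\int y|u|^2$. We claim that
\begin{equation}\label{trace}
\lim_{t\to0^+}t^3\Tr e^{-tT(s,w)}=\frac\pi{8s^2w}.
\end{equation}

\noindent{\bf Step 1}: Positive $s$ and $w$.

Let $e_j(\xi)$ and $\varphi_{j,\xi}$ be the eigenvalues and normalized eigenfunctions of $-\partial_x^2+(\xi-x^2/2)^2$ on $\R$, and set $k(t)=\frac1{2\pi}\int\sum_je^{-te_j(\xi)}d\xi$. Then
\begin{equation}\label{sand}
e^{-Ct}\,\frac{k(st)}{wt}\le\Tr e^{-tT(s,w)}\le\frac{k(st)}{wt}.
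\end{equation}
For the upper bound, compare by min-max with $-s\Delta_A+U(y)$ in $\R^2$, where $U=wy$ for $y>0$ and $U=R|y|$ for $y<0$. The Golden--Thompson inequality and a Fourier transform in $y$ bound the trace by $k(st)\int e^{-tU}dy$. Now let $R\to\infty$.

For the lower bound, fix a real $g\in C_0^\infty(0,1)$ with $\|g\|=1$. For $y_0>0$, the unit vector $\psi=g(y-y_0)e^{i\xi y}\varphi_{j,\xi}(x)$ has energy at most $se_j(\xi)+wy_0+C$. By Plancherel's formula, $\frac1{2\pi}\sum_j\iint|\langle f,\psi\rangle|^2d\xi\,dy_0\le\|f\|^2$ for every $f$. So the trace is at least $\frac1{2\pi}\sum_j\iint\langle e^{-tT}\psi,\psi\rangle\,d\xi\,dy_0$, and Jensen's inequality gives \eqref{sand}.

To evaluate $k$, let $b$ be the Brownian bridge on $[0,1]$ associated with $\partial_x^2$, and let $\var f=\int_0^1f^2-(\int_0^1f)^2$. The Feynman--Kac formula \cite{Si} reads
\[
\sum_je^{-te_j(\xi)}=\frac1{\sqrt{4\pi t}}\,\mathbb E\int_\R\exp\Big(-t\int_0^1\big(\xi-\tfrac12(x+\sqrt t\,b)^2\big)^2\Big)dx .
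\]
Integrating in $\xi$ and rescaling $x$, we find
\[
t^2k(t)=\frac1{4\pi}\,\mathbb E\int_\R\exp\big(-\var(xb+t^{3/2}b^2/2)\big)\,dx .
\]
The inner integral is Gaussian. It equals its value at $t=0$ multiplied by $\exp(-t^3\min_x\var(xb+b^2/2))$. The same computation for the harmonic oscillator gives the classical formula $\mathbb E\,e^{-x^2\var b}=x/\sinh x$. Hence, as $t\downarrow0$, $t^2k(t)$ increases to
\[
\frac1{4\pi}\int_\R\frac{x\,dx}{\sinh x}=\frac\pi8 .
\]
This proves \eqref{trace} for $s,w>0$. It also shows that the eigenvalues of $T(1,1)$ satisfy $\nu_n\ge cn^{1/3}$.

\medskip\noindent{\bf Step 2}: Complex $s$ and $w$.

Let $(s,w)$ vary in a compact subset of $\{\Re s>0,\Re w>0\}$, and let $T=T(s,w)$. The real part of the form of $T$ dominates that of $cT(1,1)$. By min-max, the $n$-th singular value of $(1+tT)^{-1}$ is at most $(1+ct\nu_n)^{-1}$. The numerical range of $T$ lies in a fixed sector $|\arg\lambda|\le\vartheta_0<\pi/2$, so $(1+tT)^4e^{-tT}$ is uniformly bounded. Therefore
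\begin{equation}\label{tn}
\|e^{-tT}\|_{C^1}\le C\|(1+tT)^{-1}\|_{C^4}^4\le C\sum_{n\geq1}(1+ctn^{1/3})^{-4}\le Ct^{-3}.
\end{equation}
The family $T(s,w)$ is holomorphic of type (B), so $e^{-tT(s,w)}$ is holomorphic \cite[Theorem IX.2.6]{Ka}. By \eqref{tn}, the functions $t^3\Tr e^{-tT(s,w)}$ are holomorphic and form a normal family. By Step 1, every limit as $t\to0$ equals $\pi/(8s^2w)$ for $s,w>0$, hence everywhere. This proves \eqref{trace}.

\medskip\noindent{\bf Step 3}: Counting the eigenvalues.

Take $s=e^{-\frac i2\arg z}$ and $w=sz$, so that $T(s,w)=s\A_z$. Let $\lambda_j$ be the eigenvalues of $\A_z$. The nonzero eigenvalues of the compact operator $e^{-ts\A_z}$ are the numbers $e^{-ts\lambda_j}$, with multiplicities. By Weyl's inequality and \eqref{tn}, $\sum e^{-t|\lambda_j|}\le Ct^{-3}$, which gives $n(\lambda)\le C\lambda^3$. By Lidskii's theorem and \eqref{trace},
\[
\sum_je^{-ts\lambda_j}\sim\frac\pi{8z(st)^3}\qquad\text{as }t\to0^+ .
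\]
Since $\Re(s\lambda_j)\ge c|\lambda_j|$, we deduce that $\sum e^{-t|\lambda_j|}\ge c_1t^{-3}$ for small $t$. The terms with $|\lambda_j|>R/t$ contribute at most
\[
e^{-R/2}\sum_je^{-t|\lambda_j|/2}\le Ce^{-R/2}t^{-3}.
\]
For $R$ large and fixed, we conclude that $n(R/t)\ge c_1t^{-3}/2$ for all small $t$.\qed

\end{document}
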